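\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Stat}[Thm]{Statement}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Symmetric automata in lattices of contracting piecewise affine maps: Application to the existence of stable chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have indicated since 1988 that a diffusive lattice of piecewise contracting maps can behave chaotically for a time that is exponential in its size, and then collapse onto a simple periodic orbit. We prove that this phenomenon, known as stable chaos, does occur for Lebesgue-typical initial conditions and for the usual symmetric nearest-neighbour coupling.

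For every coupling strength in $(0,1)$ other than $\frac12$ and $\frac23$, we construct a piecewise affine contraction of the interval with the following properties. On a ring of $N$ sites, with probability tending to $1$, the orbit converges to a stable cycle of period at most $2$, after a transient of length $9^{N+o(N)}$. On the infinite lattice, the law of the coarse-grained space-time pattern converges to a stationary mixing field in which every site produces independent fair bits. The same field describes the time averages over the finite-size transients. These properties persist when the branches of the map and the coupling strength are perturbed.
\end{abstract}

\section{Introduction}
This work is concerned with the existence of chaotic behaviour in spatially extended systems all of whose Lyapunov exponents are negative.

In 1988, Crutchfield and Kaneko simulated a chain of diffusively coupled, piecewise affine, contracting maps \cite{CK88}. The orbits ended on a simple attractor, but the time needed to reach it grew so fast with the number $N$ of sites that the attractor was irrelevant in practice. Politi, Livi, Oppo and Kapral \cite{PLOK93} found in a similar model that the transient is exponentially long in $N$, that it is statistically stationary, and that its correlations decay in space and in time. This combination of features is called {\bf stable chaos}. It suggests that the limits $t\to\infty$ and $N\to\infty$ do not commute, and that the transient is the true state of the infinite system. The phenomenon has been studied at length, see e.g.\ \cite{CLP98,GLP02} and the reviews \cite{PT10,TL08}. To our knowledge, however, the evidence has remained numerical or heuristic, and no lattice has been proved to have all these features.

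The closest results rest on the analogy with cellular automata. Bagnoli and Cecconi \cite{BC01} considered a diffusive lattice that reduces to the linear automaton known as rule 150. This accounts for irregular patterns and for the spreading of finite perturbations. It does not account for the transients, since a linear automaton on $N$ binary sites enters its cycle within $N$ steps \cite{MOW84}. Orponen and Matamala \cite{OM96} showed that coupled map lattices can perform arbitrary computations. Long transients can be programmed in such a way, but they start from prepared initial conditions. Stable chaos instead concerns initial conditions drawn at random, in a system that has no origin and no preferred direction.

The purpose of this paper is to prove that stable chaos exists in that setting (Theorem \ref{MAIN}). The coupling is the standard one and can be arbitrarily weak. The initial distribution is the Lebesgue measure on the whole phase space. The individual map is built for the purpose and has many branches. (NB: We make no claim about the particular maps simulated in \cite{CK88,PLOK93}.)

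The construction has two general ingredients. The first one realises any left-right symmetric automaton as the exact symbolic dynamics of a diffusive lattice. The second one allows a symmetric automaton to run rules that do distinguish left from right, without any preparation of the initial state.

They are applied to a system of counters that eliminate one another. On a ring, the last counter eliminates itself after an exponentially long time, and this brings a chaotic reversible automaton to a halt. On the infinite lattice there is no last counter, and the halts become increasingly rare. Counters in merging segments are a known device for controlling automata started from random configurations \cite{BDPST15,HS18}, and the resulting coarsening resembles the models in \cite{DGY91}. The reversible automaton is of Fredkin's second-order type \cite{TM90}. The main point to be proved here is that, on a ring, the counters are unlikely to all disappear early by eliminating each other in a cycle.

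Section \ref{S-PRINC} presents the two general ingredients. Section \ref{S-APPLI} defines the system and states the results, and Section \ref{S-CONCL} lists what remains open. The analysis of the system is carried out in the Appendices.

\section{Automata in diffusive lattices: principles}\label{S-PRINC}
\subsection{The dynamics and its transients}
Let $\Lambda$ be either $\Z$ or the ring $\Z_N=\Z/N\Z$ with $N\geq 3$. Given $f:[0,1]\to[0,1]$ and $\epsilon\in(0,1)$, the {\bf diffusive lattice} is the mapping $F$ of $[0,1]^\Lambda$ defined by
\[
(Fx)_i=(1-\epsilon)f(x_i)+\tfrac{\epsilon}2\left(f(x_{i-1})+f(x_{i+1})\right).
\]
Given a finite partition ${\cal I}$ of $[0,1]$ into intervals, $f$ is called a {\bf piecewise contraction} if its restriction to every interval of ${\cal I}$ has Lipschitz constant at most some $a<1$. The basic example is $f(x)=ax+b(x)$, with $b$ constant on each interval. Products of intervals of ${\cal I}$ are called {\bf atoms}. On every atom, $F$ contracts the sup norm by the factor $a$.

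On a ring, the {\bf transient length} $\tau(x)$ is the least time from which the sequence of atoms visited by the orbit of $x$ is periodic.

Throughout, $\P$ denotes the product Lebesgue measure on $[0,1]^\Lambda$, and $\E$ the corresponding expectation.

\subsection{Realisation of symmetric automata}
Let $S$ be a finite set and let $g:S^3\to S$ satisfy $g(r,s,r')=g(r',s,r)$. The mapping $G$ of $S^\Lambda$ defined by $(G{\bf s})_i=g(s_{i-1},s_i,s_{i+1})$ is called a {\bf symmetric automaton}. Encoding an automaton by weighted sums is a classical idea, see \cite{OM96,BC01}. We need a version that applies to every initial condition.

\begin{Pro}\label{EMBED}
Let a symmetric automaton $G$, a function $\omega:S\to\{0,1\}$ and numbers $\eta\in(0,\frac12)$ and $\epsilon_0\in(0,1)\setminus\{\frac12,\frac23\}$ be given. There exist a partition ${\cal I}$, functions $\sigma:[0,1]\to S$ and $b:[0,1]\to(0,1)$ that are constant on its intervals, and $\delta>0$, such that the following holds for every piecewise contraction $f$ with $\sup|f-b|\leq\delta$ and every $\epsilon$ with $|\epsilon-\epsilon_0|\leq\delta$.

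\noindent
(i) Every set $\sigma^{-1}(s)$ has measure $1/|S|$, and $|f-\omega\circ\sigma|<\eta$.

\noindent
(ii) With $\sigma$ acting coordinatewise, we have $\sigma\circ F=G\circ\sigma$ on $[0,1]^\Lambda$.

\noindent
(iii) On a ring, suppose that the $G$-orbit of $\sigma(x)$ first enters its cycle at time $t_0$. Then $t_0\leq\tau(x)\leq t_0+1$, and the orbit of $x$ converges exponentially fast to a stable periodic orbit, which $\sigma$ maps bijectively onto that cycle.
\end{Pro}

\noindent
{\sl Proof.} Consider the following linear forms in the variables $(b_s)_{s\in S}$
\[
z(r,s,r')=(1-\epsilon_0)b_s+\tfrac{\epsilon_0}2(b_r+b_{r'}).
\]
The coefficient of $b_s$ belongs to $\{1-\epsilon_0,1-\frac{\epsilon_0}2,1\}$ and the other coefficients belong to $\{0,\frac{\epsilon_0}2,\epsilon_0\}$. These two sets are disjoint, so the form determines $s$ and then the unordered pair $\{r,r'\}$. Choose $b_s\in(0,1)$ with $|b_s-\omega(s)|<\eta$, in such a way that distinct forms take distinct values.

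Take $\delta$ so small that $\epsilon_0\pm\delta$ and all $b_s\pm\delta$ lie in $(0,1)$, that $|b_s-\omega(s)|+\delta<\eta$, and that the intervals $[z-3\delta,z+3\delta]$ around the values of the forms are disjoint, lie in $(0,1)$ and have total length less than $1/|S|$. Put these intervals in ${\cal I}$, and let $\sigma=g(r,s,r')$ on the one centred at $z(r,s,r')$. Cut the remainder of $[0,1]$ into finitely many intervals and label them so that every label has total measure $1/|S|$. With $b(x)=b_{\sigma(x)}$, statement {\sl (i)} holds.

For ${\bf s}\in S^\Lambda$, let $B({\bf s})$ be the closed cube of radius $2\delta$ centred at $(z(s_{i-1},s_i,s_{i+1}))_{i\in\Lambda}$. It lies in the interior, for the sup norm, of an atom labelled $G{\bf s}$. Moreover $\sigma(x)={\bf s}$ implies $Fx\in B({\bf s})$. This proves {\sl (ii)}.

The atom of $F^tx$ determines its label, and this label determines the atom of $F^{t+1}x$. The bounds on $\tau$ follow. Finally, $F$ is a contraction from $B({\bf s})$ into $B(G{\bf s})$. Banach's theorem, applied along the cycle, gives the periodic orbit. This orbit is stable because it lies in the interior of the atoms. \hfill $\Box$
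\medskip

In particular, under $\P$, the initial symbols $\sigma(x_i)$ are independent and uniform in $S$.

\subsection{Oriented networks in symmetric automata}\label{S-NETWORK}
Let $H$ be a finite set, let $V$ and $V'$ be finite vector spaces over $\F_2$, and let $\Gamma$ be a mapping of $H\times V\times V'$ into itself. A {\bf right-oriented network} consists of the following data.
\begin{itemize}
\item A subset of $\Lambda$, fixed in time, whose elements are called {\bf nodes}. Each node has a state in $H$.
\item On each edge $\{i,i+1\}$, a forward message in $V$, said to arrive at $i+1$, and a backward message in $V'$, said to arrive at $i$.
\end{itemize}
The passage from time $t$ to time $t+1$ is called {\bf step} $t$. In each step, a node $i$ applies $\Gamma$ to its state and to the two arriving messages. The result consists of its new state, the new forward message on $\{i,i+1\}$ and the new backward message on $\{i-1,i\}$. A site that is not a node passes both messages on, unchanged. Left-oriented networks are defined by reflection.

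A site of a symmetric automaton cannot tell left from right. It can nevertheless address its neighbours separately when they have different colours. When they have the same colour, we will transmit messages by means of a discrete wave equation.

Let $W=V\times V'$ and consider the symbols
\[
(c,\phi,\psi,h)\in S_0:=\{0,1\}\times W^2\times W^2\times H^2,
\]
where $c$ is the {\bf colour}, and where the pairs are indexed by colours, {\sl viz.}\ $\phi=(\phi^0,\phi^1)$, and likewise for $\psi$ and $h$. For adjacent sites $j$ and $i$, let
\[
m_{j,i}=\phi_j^{c_i}+\psi_i^{c_j}\in W.
\]
Every configuration in $S_0^\Lambda$ defines a right-oriented network as follows. The site $i$ is a node iff $c_{i-1}\neq c_{i+1}$, and its state is then $h_i^{c_{i-1}}$. The forward message on $\{i,i+1\}$ is the $V$-part of $m_{i,i+1}$, and the backward message is the $V'$-part of $m_{i+1,i}$. By reflection, the same configuration also defines a left-oriented network, with the same nodes.

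\begin{Pro}\label{ORIENT}
There is a symmetric automaton on $S_0^\Lambda$ that leaves the colours unchanged, and under which both networks evolve according to $\Gamma$, whatever the initial configuration.
\end{Pro}

\noindent
{\sl Proof.} Let $j$ and $k$ be the two neighbours of $i$, in either order. We first define outputs $o_{i,j},o_{i,k}\in W$. If $c_j=c_k$, let $o_{i,k}=m_{j,i}$ and $o_{i,j}=m_{k,i}$, and leave $h_i$ unchanged. If $c_j\neq c_k$, apply $\Gamma$ to $h_i^{c_j}$, the $V$-part of $m_{j,i}$ and the $V'$-part of $m_{k,i}$. This gives the new value of $h_i^{c_j}$, the $V$-part of $o_{i,k}$ and the $V'$-part of $o_{i,j}$. Exchanging $j$ and $k$ gives the new value of $h_i^{c_k}$ and the other two parts. Now set
\begin{equation}
\psi_i(t+1)=\phi_i(t)\quad\text{and}\quad \phi_i^{c_l}(t+1)=\phi_l^{c_i}(t)+o_{i,l}(t)\ \text{ for }\ l=j,k.
\label{WAVE}
\end{equation}
When $c_j=c_k$, the same component of $\phi_i$ is prescribed twice, but both prescriptions are equal to $\phi_j^{c_i}+\phi_k^{c_i}+\psi_i^{c_j}$. The other component is then left unchanged. This rule is symmetric in $j$ and $k$. It yields $m_{i,l}(t+1)=o_{i,l}(t)$, which is the required evolution. \hfill $\Box$

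\section{Application to stable chaos}\label{S-APPLI}
\subsection{Definition of the system}
{\bf The network of counters:} Let $K=81$. The state of a node consists of a {\bf digit} $d\in\Z_K$ and a {\bf mode}, which is one of source, caller and relay. A forward message consists of two bits, the {\bf tick} $\beta$ and the {\bf answer} $\alpha$. A backward message is a single bit, the {\bf call} $\gamma$. We say that a tick, an answer or a call is present when the corresponding bit equals $1$.

The mapping $\Gamma$ increases the digit by $1$ when a tick arrives, and leaves it unchanged otherwise. Its other components are given by the following table, in which $d,\beta,\alpha,\gamma$ are the values before the step.
\[
\begin{array}{l|c|c|c|l}
\text{mode}&\text{tick sent}&\text{answer sent}&\text{call sent}&\text{new mode}\\
\hline
\text{source}&1&\gamma&0&\text{caller if $\beta=1$, otherwise source}\\
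\text{caller}&\beta\,{\bf 1}_{d=0}&\alpha&1&\text{relay if $\alpha=1$, otherwise caller}\\
\text{relay}&\beta\,{\bf 1}_{d=0}&\alpha&\gamma&\text{relay}
\end{array}
\]
In words, a source increments a counter written in base $K$ on the nodes in front of it. A source is eliminated when a tick reaches it. It then calls backwards until some other source answers.
\medskip

\noindent
{\bf The full automaton:} To the automaton that Proposition \ref{ORIENT} associates with this $\Gamma$, we add three bits $u_i,v_i,\omega_i\in\F_2$ at each site, so that $S=S_0\times\F_2^3$. A site is said to be {\bf halted} at time $t$ if, at that time, a call arrives at it in each of the two networks. The new bits evolve as follows
\begin{equation}
(u_i,v_i,\omega_i)\mapsto\left\{\begin{array}{ll}
(u_i,\ v_i,\ 0)&\text{if $i$ is halted,}\\
(u_i',\ u_i,\ u_i')\quad\text{where}\ u_i'=u_{i-1}+u_i+u_{i+1}+v_i&\text{otherwise.}
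\end{array}\right.
\label{DRIVER}
\end{equation}
They have no influence on the networks. The resulting automaton $G$ is symmetric, and we apply Proposition \ref{EMBED} to it, the function $\omega$ being the last bit of the symbol.

\subsection{The limiting field}
In the absence of halts, the bits $u_i$ obey the equation
\begin{equation}
u_i(t+1)+u_i(t-1)=u_{i-1}(t)+u_i(t)+u_{i+1}(t)\quad\text{in}\ \F_2.
\label{LINEAR}
\end{equation}
Let $\nu$ be the Haar probability measure on the group of solutions of \eqref{LINEAR} on $\Z^2$. Equivalently, $\nu$ is obtained by choosing two consecutive rows uniformly at random. It is invariant under translations in space and in time. It is chaotic in the following sense (see Appendix \ref{A-FIELD} for the proof).

\begin{Stat}\label{FIELD}
(i) Under $\nu$, every row $(u_i(t))_{i\in\Z}$ and every column $(u_i(t))_{t\in\Z}$ consists of independent fair bits.

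\noindent
(ii) The restrictions of $u$ to $[-r,r]^2$ and to $(k,n)+[-r,r]^2$ are independent whenever $|k|+|n|>8r$. In particular, $\nu$ is mixing in space-time.

\noindent
(iii) Changing the single bit $u_0(0)$ in the rows $t=-1,0$ changes $u_{-t}(t)$ and $u_t(t)$ for all $t\geq0$.
\end{Stat}

\subsection{Existence of stable chaos}
The {\bf coarse-grained pattern} of an orbit of $F$ is defined by $\omega_i(t)=1$ if $f((F^tx)_i)>\frac12$, and $\omega_i(t)=0$ otherwise. By Proposition \ref{EMBED}, it coincides with the bit $\omega_i$ in \eqref{DRIVER}. A {\bf local observable} is a real function $\Phi$ of the bits in a window $|i|\leq r$, $0\leq s\leq r$. We write $\Phi_t$ for its value on the translated pattern $(\omega_i(t+s))_{i,s}$.

\begin{Thm}\label{MAIN}
Let $\epsilon_0\in(0,1)\setminus\{\frac12,\frac23\}$ and $\eta\in(0,\frac12)$. There exist a finite partition of $[0,1]$ into intervals, a function $b$ that is constant on each of them, and $\delta>0$, with the following property. Let $f$ be any piecewise contraction for this partition with $\sup|f-b|\leq\delta$, for instance $f(x)=ax+b(x)$ with $0<a\leq\delta$, and let $|\epsilon-\epsilon_0|\leq\delta$. Then $f$ takes its values in $(0,\eta)\cup(1-\eta,1)$ and the following assertions hold.

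\noindent
{\bf (i) Simple attractors and exponential transients.} On $\Z_N$, with probability tending to $1$ as $N\to\infty$, the orbit converges to a stable periodic orbit of period $1$ or $2$, contained in $[0,\eta]^N$. Moreover,
\[
\frac1N\log\tau\longrightarrow\log 9\quad\text{in probability.}
\]

\noindent
{\bf (ii) Statistics of the transient.} On $\Z_N$, for every local observable $\Phi$, we have as $N\to\infty$
\[
\frac1\tau\sum_{t=0}^{\tau-1}\Phi_t\longrightarrow\int\Phi\,d\nu\quad\text{in probability.}
\]

\noindent
{\bf (iii) Sustained chaos on the infinite lattice.} On $\Z$, for every local observable $\Phi$, we have as $t\to\infty$
\[
\E\,\Phi_t=\int\Phi\,d\nu+O(t^{-1/3}).
\]
\end{Thm}

The counters are analysed in Appendix \ref{A-COUNTERS}. Assertions {\sl (i)} and {\sl (ii)} are proved in Appendix \ref{A-RING}, and assertion {\sl (iii)} in Appendix \ref{A-LINE}.
\medskip

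\noindent
{\sl Remarks:} (a) The two limits do not commute. Indeed, the law of $\omega_0(t)$ is the same on $\Z_N$ as on $\Z$ when $N>2t+1$, and hence
\[
\lim_{N\to\infty}\limsup_{t\to\infty}\E\,\omega_0(t)=0\quad\text{while}\quad\lim_{t\to\infty}\lim_{N\to\infty}\E\,\omega_0(t)=\tfrac12.
\]
(b) On $\Z$, almost surely, no site has an eventually periodic pattern. By assertion {\sl (iii)} and Statement \ref{FIELD}, the probability that a given site is eventually $p$-periodic is at most $2^{p-n}$ for every $n>p$.

\section{Concluding remarks and open questions}\label{S-CONCL}
Theorem \ref{MAIN} shows that uniform contraction and symmetric diffusive coupling are compatible with exponentially long transients, with a final collapse onto a short cycle, and with a mixing state of the infinite system, all for typical initial conditions. Some features of the simulations are not covered by this result.

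The foremost question is to treat the maps with few branches in \cite{CK88,PLOK93}. Our map has a very large number of branches, and it depends on $\epsilon_0$. Besides, the value $\epsilon=\frac23$, which is often used in the numerics, is excluded because a site cannot then distinguish its own symbol from those of its neighbours.

Stationarity and mixing have been proved for the coarse-grained pattern, which determines the coordinates up to the arbitrary precision $\eta$. Below this scale, the state contains frozen disorder and slowly coarsening counters. It would be interesting to obtain an example in which the law of the full state has a mixing limit.

Finally, the collapse is triggered here by a counter, whereas in the simulated models it is attributed to a rare fluctuation \cite{GLP02,PT10}. Can one construct a contracting lattice in which the suitably rescaled transient length converges to an exponential law?

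\appendix

\section{Analysis of the linear field}\label{A-FIELD}
{\bf Proof of Statement \ref{FIELD}:} The row $t=0$ is uniform by definition, and so are the others by invariance. For $t\geq0$, an induction shows that $u_i(t)$ is the sum of $u_{i+t}(0)$ and of bits of the rows $-1,0$ with smaller spatial indices. Together with its mirror image and with invariance, this proves {\sl (i)} and {\sl (iii)}.

To prove {\sl (ii)}, let $R=\F_2[X,X^{-1}]$ and
\[
\Delta=X^{-1}+1+X,\qquad A=\begin{pmatrix}\Delta&1\\1&0\end{pmatrix},\qquad e=(1,0).
\]
Identify the linear forms in the rows $0$ and $-1$ with the elements of $R^2$, via $u_i(0)=(X^i,0)$ and $u_i(-1)=(0,X^i)$. Then $u_i(t)=X^ieA^t$. Two finite families of linear forms in independent fair bits are independent iff their spans intersect trivially. Therefore, if the two restrictions are dependent, there are sums $P$ and $Q$ of matrices $X^iA^t$, with $|i|,|t|\leq r$, such that $eX^kA^nP=eQ\neq0$. All these matrices commute with $A$, and $\{e,eA\}$ is a basis of $R^2$. It follows that
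\[
X^kA^nP=Q\neq0.
\]
The entries of $P$ and $Q$ have their exponents in $[-2r,2r]$. If $n=0$, this gives $|k|\leq4r$.

Assume now that $n\neq0$. A root in $\F_2(X)$ of the characteristic polynomial $Y^2+\Delta Y+1$ would be a unit $X^m$ of $R$ with $X^m+X^{-m}=\Delta$, which is impossible. Hence $\F_2(X)[A]$ is a field, and $\det P\neq0$. Multiplying by the adjugate of $P$ and taking traces, we obtain
\[
X^k\,\text{tr}(A^n)\det P=\text{tr}(Q\,\text{adj}P).
\]
The exponents of the right-hand side and those of $\det P$ lie in $[-4r,4r]$. The extreme exponents of $\text{tr}(A^n)$ are $\pm|n|$, because $\text{tr}(A^{n+1})+\text{tr}(A^{n-1})=\Delta\,\text{tr}(A^n)$, with $\text{tr}(A^0)=0$ and $\text{tr}(A^{\pm1})=\Delta$. Comparing the largest exponents on the two sides, and then the smallest ones, yields $|k|+|n|\leq8r$. \hfill $\Box$
\medskip

The halts do not affect the distribution of the rows. To state this, let ${\cal H}$ be the $\sigma$-field generated by the $S_0$-components of the initial symbols. It determines the entire evolution of both networks.

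\begin{Claim}\label{UNIFORM}
For every $t$, conditionally on ${\cal H}$, the bits $(u_i(t),v_i(t))_{i\in\Lambda}$ are independent and fair.
\end{Claim}
\noindent
{\sl Proof.} This holds for $t=0$. Given the set of halted sites, \eqref{DRIVER} is a continuous endomorphism of the compact group $(\F_2^2)^\Lambda$. It is bijective. Indeed, the old $u_i$ is the new $u_i$ at a halted site, and it is the new $v_i$ at any other site. Once all the old $u_i$ are known, the remaining equation at each site determines the old $v_i$. Each step thus preserves the Haar measure. \hfill $\Box$

\section{Analysis of the network of counters}\label{A-COUNTERS}
We consider the right-oriented network. The same conclusions hold for the other one, by reflection. A configuration on a ring is regarded as an $N$-periodic configuration on $\Z$.

Let $\beta_i(t)$ be the tick bit that arrives at $i$ at time $t$. If $i$ is a source at time $0$, let $\theta_i$ be the first $t\geq0$ with $\beta_i(t)=1$ (and $\theta_i=\infty$ if there is none). For all other sites, let $\theta_i=-1$. Sources are never created, so $i$ is a source at time $t$ iff $t\leq\theta_i$.

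\subsection{Deterministic properties}
\begin{Claim}\label{UPPER}
If $i<j$ are initial sources, with $n$ nodes strictly between them, then
\[
\min\{\theta_i,\theta_j\}<K^n+j-i.
\]
\end{Claim}
\noindent
{\sl Proof.} For $k>i$, let $n_k$ be the number of nodes strictly between $i$ and $k$. We show by induction on $k$ that any $K^{n_k}$ consecutive integers in $[0,\theta_i]$ include some $s$ with $\beta_k(s+k-i)=1$.

This is clear for $k=i+1$, and the property passes from $k$ to $k+1$ when $k$ is not a node. Let $k$ be a node, and consider the steps $s+k-i$ for $K^{n_k+1}$ consecutive values of $s$ in $[0,\theta_i]$. If $k$ is a source in one of these steps, it sends a tick in that step. Otherwise, it receives at least $K$ ticks during these steps. One of them finds the digit $0$ and is passed on. This completes the induction.

If $\theta_i\geq K^n-1$, the case $k=j$ gives $\theta_j\leq K^n-1+j-i$. \hfill $\Box$

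\begin{Claim}\label{CLEAN}
Let $i<j$ be sources at time $t$, and assume that $t_0:=t-4(j-i)\geq0$. If no site strictly between $i$ and $j$ is a source at time $t_0$, then at time $t$ there is no caller, no call and no answer between $i$ and $j$.
\end{Claim}
\noindent
{\sl Proof.} Let $\ell=j-i$. From time $t_0$ on, no caller is created between $i$ and $j$, and all the sites in between pass on calls and answers. Suppose that $k$ is a caller at time $t_0$. Its call arrives at $i$ at time $t_0+k-i$, and the answer arrives at $k$ at time $t_0+2(k-i)$. Hence there is no caller from time $t_0+2\ell$ on. Since $j$ sends no call while it is a source, there is no call during $[t_0+3\ell,t]$. The source $i$ sends no answer in these steps, so that no answer is left at time $t=t_0+4\ell$. \hfill $\Box$
\medskip

\noindent
{\bf Flights:} Given $i<j$ and $s\geq0$, we say that the {\bf flight} $(i,j,s)$ occurs if
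\begin{itemize}
\item $i$ is a source at time $s$,
\item $\beta_k(s+k-i)=1$ for all $i<k\leq j$,
\item no site $k$ with $i<k<j$ is a source at time $s+k-i$.
\end{itemize}
A site that is not a source sends a tick only when it receives one. Following a tick backwards in time, we get the following {\bf tracing property}: if $\beta_j(t)=1$, and if $i_0<j$ is a source at time $t-(j-i_0)\geq0$, then the flight $(i,j,t-(j-i))$ occurs for some $i\in[i_0,j)$.

Let ${\cal D}$ be the $\sigma$-field generated by the set of nodes, the initial modes and the initial messages. Conditionally on ${\cal D}$, the initial digits at distinct nodes of $\Lambda$ are independent and uniform in $\Z_K$.

\begin{Claim}\label{FLIGHT}
Given $(i,j,s)$, there is a ${\cal D}$-measurable assignment of digits to the nodes strictly between $i$ and $j$, such that the flight $(i,j,s)$ can only occur if the initial digits are equal to the assigned ones.
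\end{Claim}
\noindent
{\sl Proof.} Assume that the flight occurs. We reconstruct, from left to right, the sequences $(\beta_k(t))_{0\leq t\leq s+k-i}$ and the initial digits, using only $(i,j,s)$ and ${\cal D}$. The bits $\beta_k(0)$ are given by ${\cal D}$. For $k=i+1$, all the later bits in the sequence equal $1$, because $i$ is a source up to time $s$.

Suppose that the sequence is known at some $k<j$. If $k$ is not a node, the sequence at $k+1$ follows by a shift. If $k$ is a node, then it passes on a tick in step $s+k-i$ without being a source. Its digit is therefore $0$ at that time, and its initial digit must be
\[
-\sum_{0\leq t<s+k-i}\beta_k(t)\ \text{ mod }K.
\]
This digit, the initial mode and the arriving ticks determine the ticks sent by $k$ up to step $s+k-i$, that is, the sequence at $k+1$. \hfill $\Box$

\subsection{Abundance of long-lived sources}
\begin{Claim}\label{SHIELD}
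Let $t\geq1$ and $n=\lceil\log_Kt\rceil+1$. The probability that a given interval of $L$ sites (with $L\leq N$ on a ring) contains no source at time $t$ is at most
\[
\exp\left(-\frac{t^{-1/4}}{108K}\left\lfloor\frac{L}{n+3}\right\rfloor\right).
\]
\end{Claim}
\noindent
{\sl Proof.} Consider the following event at time $0$: the sites $i-n,\dots,i$ are nodes, $i$ is the only source among them, the digit at $i-1$ equals $1$, and $\beta_i(0)=0$. It depends on the symbols at the $n+3$ sites $i-n-1,\dots,i+1$. Since $K=3^4$, its probability is
\[
2^{-n-1}\cdot\left(\tfrac23\right)^n\tfrac13\cdot\tfrac1K\cdot\tfrac12=\frac{3^{-n}}{12K}\geq\frac{t^{-1/4}}{108K}.
\]
Let $a_k$ be the number of ticks that arrive at $k$ during $[0,t-1]$. On this event, we have $a_{i-n}\leq t$, and $a_{k+1}\leq1+\lceil a_k/K\rceil\leq2+a_k/K$ for $i-n\leq k<i-1$. Therefore
\[
a_{i-1}\leq tK^{1-n}+\frac{2K}{K-1}<4.
\]
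The digit at $i-1$ does not reach $0$ in this period, so $i$ is still a source at time $t$. The claim follows by considering disjoint blocks of $n+3$ sites, which give independent events. \hfill $\Box$

\section{Analysis of the rings}\label{A-RING}
Let $M$ be the number of nodes in $\Z_N$. The node indicators of any $N-2$ consecutive sites are independent fair bits, so $M/N\to\frac12$ in probability. Let $\Theta^+=\max_i\theta_i$ be the last time at which the right-oriented network has a source, and let $\Theta^-$ be its analogue for the other network. Claim \ref{UPPER}, applied with $j=i+N$, gives
\begin{equation}
\Theta^\pm<K^M+N.
\label{UPPERRING}
\end{equation}

\subsection{Early extinction is unlikely}
\begin{Claim}\label{LOWER}
For every $\kappa>0$, we have $\P\left(\Theta^\pm\leq K^{M-\kappa N}\right)\to0$ as $N\to\infty$.
\end{Claim}
\noindent
{\sl Proof.} By Claim \ref{SHIELD} with $L=N$ and $t=N^2$, we have $\P(\Theta^+<N^2)\to0$. Assume from now on that $\Theta^+\geq N^2$, and choose $j_0\in\{1,\dots,N\}$ with $\theta_{j_0}=\Theta^+$.

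We follow the chain of eliminations backwards around the ring. Suppose that $j_{r-1}\in(j_0-N,j_0]$ has been constructed, with $\theta_{j_{r-1}}\geq\Theta^+-(j_0-j_{r-1})$. The site $j_0-N$ is a source throughout $[0,\Theta^+]$. By the tracing property, a flight $(j_r,j_{r-1},s_r)$ occurs, where
\[
j_0-N\leq j_r<j_{r-1}\quad\text{and}\quad s_r=\theta_{j_{r-1}}-(j_{r-1}-j_r).
\]
The number $w_r:=\theta_{j_r}-s_r$ is non-negative, so that $\theta_{j_r}\geq\Theta^+-(j_0-j_r)$. The construction stops at some $j_k=j_0-N$. Since $\theta_{j_k}=\theta_{j_0}$, summing over $r$ gives
\[
w_1+\cdots+w_k=N.
\]

All the $\theta_{j_r}$ are at least $N^2-N$. By Claim \ref{UPPER}, there are more than $\log_K(N^2-2N)\geq\log_KN$ nodes between $j_r$ and $j_{r-1}$. Hence $k\leq k_N:=N/\log_KN$.

The $k$ flights are determined by $\Theta^+$, the positions $(j_r)_{r=0}^k$ and the numbers $(w_r)_{r=1}^k$. For given values of $\Theta^+$ and $k$, there are at most $N\binom{N}{k}\binom{2N}{k}$ possibilities. For each of them, Claim \ref{FLIGHT} prescribes the initial digits at $M-k$ distinct nodes. As $k_N=o(N)$, we obtain, uniformly in the integer $T\geq N^2$ and in the conditioning,
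\[
\P(\Theta^+=T\mid{\cal D})\leq\sum_{1\leq k\leq k_N}N\binom{N}{k}\binom{2N}{k}K^{k-M}\leq K^{-M+o(N)}.
\]
The number $M$ is ${\cal D}$-measurable. It remains to sum over $N^2\leq T\leq K^{M-\kappa N}$. \hfill $\Box$

\subsection{Proof of assertion {\sl (i)} of Theorem \ref{MAIN}}
Fix $\kappa\in(0,\frac1{100})$, and let $E_N\in{\cal H}$ be the event that $|M-\frac N2|\leq\kappa N$ and that both $\Theta^+$ and $\Theta^-$ exceed $K^{M-\kappa N}$. We know that $\P(E_N)\to1$. We work on $E_N$, with $N$ large.
\medskip

\noindent
{\bf The regime with a single source:} Two distinct sources are joined by an arc with at most $M/2$ nodes in its interior. By Claim \ref{UPPER}, each network has at most one source at time $\lceil K^{M/2}\rceil+N$. Let
\[
T_1=\lceil K^{M/2}\rceil+5N,
\]
and notice that $T_1/\Theta^\pm$ is exponentially small in $N$. We apply Claim \ref{CLEAN} to the last source $i$ and to $j=i+N$. It shows that
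\begin{equation}
\text{the network $\pm$ has no caller, no call and no answer during $[T_1,\Theta^\pm]$.}
\label{QUIET}
\end{equation}

\noindent
{\bf The collapse:} At time $\Theta^++1$, the last source of the right-oriented network has become a caller. By \eqref{QUIET}, no answer is present at that time, and none is created later. This site thus remains a caller forever, and $N$ steps later every edge carries a call.

The remaining ticks disappear. To see this, fix a node and let $a$ be the number of ticks that arrive at it during a finite period starting at $\Theta^++1$. Each of them is either the first arrival of one of the at most $N$ ticks present at time $\Theta^++1$, or a tick that this node has passed on during the period. Hence $a\leq N+\lceil a/K\rceil$, which implies $a\leq2N$. A surviving tick arrives at the node once every $N$ steps, so none is left at time $\Theta^++3N^2$.

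Let $\Theta=\max\{\Theta^+,\Theta^-\}$ and $t_\ast=\Theta+3N^2$. From time $t_\ast$ on, the states of the nodes are constant, and all the $m_{j,i}$ are equal to the same vector $m_\ast$, which consists of a call alone. All sites are halted. Thus $u$ and $v$ are constant, and $\omega=0$ from time $t_\ast+1$ on. For adjacent sites $i$ and $l$ and for $t\geq t_\ast$, equation \eqref{WAVE} gives
\[
\phi_i^{c_l}(t+2)=\phi_l^{c_i}(t+1)+m_\ast=\phi_i^{c_l}(t).
\]
The other components of $\phi$ never change, and $\psi(t+1)=\phi(t)$. Consequently, at time $t_\ast+1$ the automaton is on a cycle of period $1$ or $2$. It is not yet on this cycle at time $\Theta$, when a source is still present. Proposition \ref{EMBED} now yields
\begin{equation}
\Theta<\tau\leq\Theta+3N^2+2,
\label{TAU}
\end{equation}
together with the convergence to a stable orbit of period $1$ or $2$. On that orbit $\omega=0$, so all the coordinates are averages of values of $f$ smaller than $\eta$.

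Finally, $\kappa$ is arbitrarily small. By \eqref{UPPERRING} and \eqref{TAU}, $\frac1N\log\tau$ converges in probability to $\frac12\log K=\log9$. \hfill $\Box$

\subsection{Proof of assertion {\sl (ii)} of Theorem \ref{MAIN}}
We may assume that $\int\Phi\,d\nu=0$. Condition on ${\cal H}$ and assume that $E_N$ holds, so that $T_1$ and $\Theta$ are fixed. By \eqref{QUIET}, applied to the longer-lived network, no site is halted during $[T_1,\Theta]$. In the period $[T_1+1,\Theta]$, we thus have $\omega=u$, and equation \eqref{LINEAR} holds.

Let $n=\lfloor N/4\rfloor$, and cut $[T_1+1,\Theta-r]$ into blocks of $n$ consecutive times, with a remainder shorter than $n$. The values of $\Phi_t$ in a block only depend on the bits $(u_i,v_i)$ with $|i|\leq n+2r$ at the beginning of the block. For large $N$, these sites are distinct in $\Z_N$. By Claim \ref{UNIFORM}, these values of $\Phi_t$ have the same joint law as under $\nu$. By Statement \ref{FIELD} {\sl (ii)}, their average has conditional $L^2$ norm at most
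\[
\|\Phi\|_\infty\sqrt{(16r+1)/n}.
\]
By the triangle inequality, the same bound holds for the average over all the blocks. According to \eqref{TAU}, the number of times in $[0,\tau)$ that belong to no block is at most $T_1+O(N^2)$, which is an exponentially small fraction of $\tau$. The assertion follows from Chebyshev's inequality and from $\P(E_N)\to1$. \hfill $\Box$

\section{Analysis of the infinite lattice}\label{A-LINE}
\begin{Claim}\label{RARE}
On $\Z$, the probability that a given site is halted at time $t$ is $O(t^{-1/3})$.
\end{Claim}
\noindent
{\sl Proof.} It suffices to bound the probability that, in the right-oriented network, the edge $\{0,1\}$ carries a call at time $t$. Let $t$ be large and $L=\lceil t^{1/3}\rceil$. By Claim \ref{SHIELD}, outside an event of probability $o(t^{-1})$, both $[-L,0]$ and $[1,L]$ contain a source at time $t$. In this case, let $i\leq0<j$ be consecutive sources at time $t$.

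If the call is present, Claim \ref{CLEAN} provides a site $k\in(i,j)$ with $t-8L\leq\theta_k<t$. By the tracing property, a flight $(i',k,\theta_k-k+i')$ occurs for some $i'\in[i,k)$. Both $\theta_{i'}$ and $\theta_k$ are at least $t-10L$. By Claim \ref{UPPER}, the number $n$ of nodes strictly between $i'$ and $k$ satisfies
\[
K^n>t-12L\geq t/2.
\]
Given ${\cal D}$, the flight is determined by $k$, $\theta_k$ and $n$, because $i'$ is a node. By Claim \ref{FLIGHT}, it occurs with conditional probability at most $K^{-n}$. The sum over all possibilities is at most
\[
2L\cdot8L\cdot\sum_{n:\,K^n\geq t/2}K^{-n}\leq\frac{64L^2}{t}=O(t^{-1/3}),
\]
as claimed. \hfill $\Box$
\medskip

\noindent
{\bf Proof of assertion {\sl (iii)} of Theorem \ref{MAIN}:} Let $\tilde u$ be the solution of \eqref{LINEAR} whose rows at times $t-1$ and $t-2$ are $u(t-1)$ and $v(t-1)$. By Claim \ref{UNIFORM}, its law is $\nu$. Suppose that no site $i$ with $|i|\leq2r+1$ is halted at any of the times $t-1,\dots,t+r-1$. Then $\omega_i(t+s)=\tilde u_i(t+s)$ for all $|i|\leq r$ and $0\leq s\leq r$. By Claim \ref{RARE}, this supposition fails with probability $O(t^{-1/3})$, where the constant depends only on $r$. Theorem \ref{MAIN} is proved. \hfill $\Box$

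\end{document}
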